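\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\partial}
\newcommand{\Sig}{\Sigma}
\newcommand{\Sgb}{\overline\Sigma}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\begin{document}

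\title[Sharp dependence of the index on the ends]{Sharp dependence on the ends in index estimates for free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sig$ be a complete, noncompact, orientable free boundary minimal surface in a domain $\Omega\subset\R^3$, of genus $g$, with $k$ compact boundary components and ends of multiplicities $d_j$. Put $m=\sum_j(d_j+1)$. If the integral of $H_{\p\Omega}$ over each component of $\p\Sig$ is nonnegative, and one of these integrals is positive, we prove that
\[
\Ind(\Sig)\ \ge\ \max\Bigl\{m,\ \tfrac23(g+k+m-1)\Bigr\}.
\]
This improves the bound $(2g+k+2m-2)/3$ of Cavalcante, Mendes and dos Santos. We also show that their bound persists when all the integrals vanish, which answers their question, and we give estimates with no sign condition. For every $k$ and every large even $m$ we construct genus zero examples of index exactly $m$. In that range our estimate is therefore optimal, and the factor $1/3$ in the earlier bound cannot be replaced by $1/2$.
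\end{abstract}

\maketitle

\section{Introduction}

A standard way to bound the Morse index of a minimal surface from below by its topology is to test the second variation on the coordinates of harmonic one-forms, as Ros did in \cite{Ros}. Chodosh and M\'aximo \cite{CM} brought in the multiplicities of the ends by allowing poles. Compact free boundary surfaces were treated by Sargent \cite{Sargent} and by Ambrozio, Carlotto and Sharp \cite{ACS}, and surfaces in a half-space by Chen \cite{Chen}. For complete noncompact free boundary surfaces in general domains, the estimates are due to Cavalcante, Mendes and dos Santos \cite{CMS} when the boundary is compact, and to Batista and Martins \cite{BM} when it is not. In the setting of \cite{CMS}, we determine the optimal coefficient of the ends, double the coefficient of the number of boundary components, and remove the pointwise hypothesis on the mean curvature.

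\subsection{The geometric setting and the main results}

Let $\Omega\subset\R^3$ be a smooth domain. Let $\Sig$ be a connected, complete, orientable, immersed free boundary minimal surface in $\Omega$, of finite Morse index and with nonempty compact boundary. We write $g$ for its genus, $\gamma_1,\dots,\gamma_k$ for its boundary components, $d_1,\dots,d_r$ for the multiplicities of its ends, and $H$ for the mean curvature of $\p\Omega$ with respect to the outward normal. Set
\[
m=\sum_{j=1}^r(d_j+1),\qquad h_\ell=\int_{\gamma_\ell}H\,ds .
\]
The main result of \cite{CMS} states that if $\Sig$ is noncompact, and $H$ is nonnegative and not identically zero along $\p\Sig$, then
\begin{equation}\label{eq:old}
\Ind(\Sig)\ \ge\ \tfrac13(2g+k+2m-2).
\end{equation}
In \cite[\S1.4]{CMS} it is asked whether an estimate involving the ends holds under the sole assumption $H\ge0$.

\begin{theorem}\label{thm:main}
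Suppose that $\Sig$ is noncompact and that $h_\ell\ge0$ for every $\ell$.
\begin{enumerate}
\item[\rm(a)] If some $h_\ell$ is positive, then
\begin{equation}\label{eq:main}
\Ind(\Sig)\ \ge\ \max\Bigl\{m,\ \tfrac13(2g+2k+2m-2)\Bigr\}.
\end{equation}
\item[\rm(b)] If all $h_\ell$ vanish, then $\Ind(\Sig)\ge\frac13(2g+2k+2m-3)$. Moreover, $\Ind(\Sig)\ge m$ if $k\ge2$, and $\Ind(\Sig)\ge m-1$ if $k=1$.
\end{enumerate}
\end{theorem}

The right-hand side of \eqref{eq:main} always exceeds that of \eqref{eq:old}. Part (b) shows that \eqref{eq:old} itself holds whenever $H\ge0$, so the question above has an affirmative answer. The half-catenoid in a half-space has $g=0$, $k=1$, $m=2$ and index one \cite{Chen}, so it gives equality in both estimates of (b).

It is natural to hope that \eqref{eq:old} holds with $1/2$ in place of $1/3$. This is true for totally geodesic surfaces, by Theorem~\ref{thm:general} below, and \eqref{eq:main} provides the predicted coefficient of $m$. Our second result shows that it is false in general.

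\begin{theorem}\label{thm:sharp}
For every $k\ge1$ there is $m_0(k)$, with $m_0(1)=4$, such that the following holds. For every even $m\ge m_0(k)$ there are a domain $\Omega$ and a surface $\Sig$ as above, of genus zero, with $k$ boundary components, one end of multiplicity $m-1$, and $H>0$ along $\p\Sig$, such that
\[
\Ind(\Sig)=m .
\]
\end{theorem}

For these values of $(g,k,m)$, then, the least possible index is exactly $m$. In particular, no estimate $\Ind(\Sig)\ge m+ck-C$ with $c>0$ can hold, and the version of \eqref{eq:old} with $1/2$ fails for every $k\ge3$.

Theorem~\ref{thm:main} is a special case of a statement which needs no sign condition and includes compact surfaces, for which $m=0$. Put
\[
\beta=\sum_{\ell=1}^k\Bigl\lfloor\frac{h_\ell}{2\pi}\Bigr\rfloor,\qquad
\varepsilon=\begin{cases}1,&\text{if every }h_\ell\in2\pi\Z,\\0,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:general}
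Let $\Sig$ be as above, compact or not, with $H$ arbitrary.
\begin{enumerate}
\item[\rm(i)] If $\Sig$ is not totally geodesic, then
\[
\Ind(\Sig)\ge\tfrac23(g+k+m+\beta-1)-\tfrac13\varepsilon .
\]
If it is totally geodesic, then $\Ind(\Sig)\ge g+k+m+\beta-1-\varepsilon$.
\item[\rm(ii)] $\Ind(\Sig)\ge m+\beta$, unless $k=\varepsilon=1$, in which case $\Ind(\Sig)\ge m+\beta-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a compact surface in a strictly mean convex domain, (i) gives $\Ind(\Sig)\ge(2g+2k-2)/3$, to be compared with $(2g+k-1)/3$ in \cite{Sargent,ACS}. In the unit ball one has $H=2$ and $|\p\Sig|=2|\Sig|$, so (i) gives $\Ind(\Sig)\ge\frac23(g-1)+\frac4{3\pi}|\Sig|$.
\end{remark}

\subsection{The boundary operator}

We use two families of test functions. The first consists of the coordinates of harmonic fields, as in \cite{Ros,CMS}, except that the fields need not be tangent to $\p\Sig$. The second consists of single complex functions, obtained by solving a Cauchy--Riemann system of rank two. In both cases the second variation is bounded above by the quadratic form of a first order operator on $\p\Sig$. Up to a unitary change of frame, this operator is determined by its monodromy, which is why $H$ enters only through the numbers $h_\ell$. In the rank two case the geodesic curvature of $\p\Sig$ drops out of the determinant of the monodromy.

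Several ideas have antecedents. Reducing to a one-dimensional problem on the boundary by means of conjugate harmonic functions goes back to Hersch, Payne and Schiffer \cite{HPS}; see also Karpukhin \cite{Karpukhin}. The interior part of our identity \eqref{eq:identity} is of the type used on closed surfaces by Montiel and Urbano \cite{MU}, Ejiri and Micallef \cite{EM}, and Ball and Madnick \cite{BallMadnick}. Lima \cite{Lima} used the Riemann--Roch theorem with boundary for upper bounds on the index. Our treatment of the equality case in (i) extends an argument of \cite{BM}, credited there to Mendes.

\subsection{The examples}

The surfaces of Theorem~\ref{thm:sharp} are obtained by removing $k$ small disks from a complete minimal surface. Each hole creates up to three negative directions. We compensate by choosing the Gauss map close to one of large nullity, in such a way that the holes turn $3k$ null or slightly negative directions into positive ones. The description of the nullity is a variant of those of Montiel and Ros \cite{MR} and Ejiri and Kotani \cite{EK}. The matrices used to produce it also occur in the work of Fern\'andez \cite{Fernandez} on harmonic two-spheres.

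\subsection{An open question}

We do not determine the least index when $g\ge1$, or when $m$ is small compared with $k$. In particular, we do not know whether the coefficient $2/3$ of $g$ and $k$ in \eqref{eq:main} is optimal for fixed $m$.

\subsection{Organization}

Section~\ref{sec:prelim} contains the preliminaries and Section~\ref{sec:RR} the dimension count. The second variation is computed in Section~\ref{sec:boundary}, and Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{sec:proof}. Sections~\ref{sec:null} and~\ref{sec:holes} prove Theorem~\ref{thm:sharp}.

\section{Preliminaries on free boundary minimal surfaces}\label{sec:prelim}

Let $X$ be the immersion and $N$ its unit normal. Along $\p\Sig$, let $\nu$ be the outward conormal and $\tau$ the unit tangent for which $(\nu,\tau)$ is positively oriented. A prime denotes the derivative along $\tau$, and $\kappa=\langle\nu',\tau\rangle$ is the geodesic curvature. We extend $\langle\cdot,\cdot\rangle$ complex bilinearly to $\C^3$, while $|\cdot|$ is the Hermitian norm. The letter $z$ denotes a local holomorphic coordinate and $dA$ its Euclidean area element.

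\subsection{Second variation and Morse index}

Since $\nu$ is the outward normal of $\p\Omega$, the second fundamental form of $\p\Omega$ takes the value $\kappa$ on $\tau$ and the value $H-\kappa$ on $N$. The second variation of area is therefore
\begin{equation}\label{eq:Q}
\cQ(u)=\int_\Sig\bigl(2|u_z|^2+2|u_{\bar z}|^2-4|N_z|^2|u|^2\bigr)dA+\int_{\p\Sig}(\kappa-H)|u|^2ds,
\end{equation}
with boundary operator $\cB u=\p_\nu u+(\kappa-H)u$. We use \eqref{eq:Q} also for complex and vector valued $u$; it is then the sum of $\cQ$ over the real components.

\subsection{Conformal compactification and the ends}

By Hong and Saturnino \cite[Thm.~1.4]{HS}, finite index and compact boundary imply, with no assumption on $H$, that $\Sig$ has finite total curvature and is conformally a compact bordered Riemann surface $\Sgb$ minus finitely many interior points. By Osserman's theory \cite{Osserman}, $X_z\,dz$ is meromorphic on $\Sgb$, with a pole of order $d_j+1$ at the $j$-th puncture, and $N$ is smooth on $\Sgb$.

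Hence $\cQ$ extends to $H^1(\Sgb)$. Functions vanishing near the punctures are dense in this space, so the index is unchanged; compare \cite{FC}. Let $W_-$ be the span of the negative eigenfunctions of $\cQ$ for a smooth metric on $\Sgb$, so that $\dim W_-=\Ind(\Sig)$. The variational characterization of eigenvalues gives the following.

\begin{lemma}\label{lem:equality}
If the real components of $u$ are orthogonal to $W_-$ and $\cQ(u)\le0$, then $\cQ(u)=0$ and $\cB u=0$.
\end{lemma}

\subsection{The isotropic tangent bundle}

Let $E\subset\Sgb\times\C^3$ be the line bundle spanned by $X_{\bar z}$. It extends smoothly across the punctures, it is isotropic, and $\C^3=E\oplus\C N\oplus\overline E$ is a Hermitian orthogonal splitting. Minimality means that $N_z\in E$. If $\nabla$ is the connection induced on $E$, every section $\xi$ of $E$ satisfies
\begin{equation}\label{eq:structure}
\xi_z=\nabla_z\xi,\qquad \xi_{\bar z}=\nabla_{\bar z}\xi-\langle\xi,N_{\bar z}\rangle N .
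\end{equation}
The map $\xi\mapsto\langle\xi,X_z\rangle dz$ identifies $(E,\nabla_{\bar z})$ with the holomorphic bundle of one-forms having poles of order at most $d_j+1$ at the punctures.

Along $\p\Sig$ we put
\[
e=\frac{\nu+i\tau}{\sqrt2}\in E,\qquad a=\langle e,N'\rangle,\qquad \xi=fe .
\]
Then
\begin{equation}\label{eq:frenet}
e'=-i\kappa e-aN,\qquad N'=\bar ae+a\bar e .
\end{equation}
At a boundary point we may choose $z$ so that $2\p_{\bar z}=\p_\nu+i\p_\tau$. Then $N'=i(N_z-N_{\bar z})$, and so
\begin{equation}\label{eq:iaf}
\langle\xi,N_{\bar z}\rangle=iaf .
\end{equation}

Write $\chi=2-2g-k$. The pair $(T\Sgb,T\p\Sgb)$ has boundary Maslov index $2\chi$. Under the identification above, $\R e$ corresponds to the forms that are imaginary on $\tau$. Therefore
\begin{equation}\label{eq:maslov}
\mu(E,\R e)=2m-2\chi .
\end{equation}
Finally, Stokes' theorem gives, for every smooth complex vector valued $Y$ on $\Sgb$,
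\begin{equation}\label{eq:stokes}
2\int_{\Sgb}\bigl(|Y_z|^2-|Y_{\bar z}|^2\bigr)dA=\int_{\p\Sig}\Imag\langle Y',\overline Y\rangle\,ds .
\end{equation}

\section{A boundary value problem on a bordered Riemann surface}\label{sec:RR}

We use the Riemann--Roch theorem in the following form \cite[Thm.~C.1.10]{MS}. Let $\mathcal E$ be a complex bundle of rank $n$ over $\Sgb$, with a smooth Cauchy--Riemann operator. On Sobolev sections with boundary values in a totally real subbundle $\mathcal F$, this operator is Fredholm, of real index $n\chi+\mu(\mathcal E,\mathcal F)$.

Fix a frame of $\mathcal E$ along $\p\Sig$, and let $\mu$ be the Maslov index of its real span. For a section of $\mathcal E$, let $y:\p\Sig\to\C^n$ be the vector of its coefficients. Let $M$ be a smooth function on $\p\Sig$ with values in the skew-Hermitian $n\times n$ matrices. Write the eigenvalues of the monodromy of $y'+My=0$ around $\gamma_\ell$ as $e^{2\pi i\theta_{\ell,b}}$, with $0\le\theta_{\ell,b}<1$, and set
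\[
c_\ell=\frac{i}{2\pi}\int_{\gamma_\ell}\tr M\,ds-\sum_{b=1}^n\theta_{\ell,b}.
\]

\begin{lemma}\label{lem:count}
The $c_\ell$ are integers, and there is a real vector space $\cS$ of smooth solutions of the Cauchy--Riemann equation with
\[
\dim_\R\cS\ \ge\ n\chi+\mu+nk+2\sum_\ell c_\ell,
\]
on which $\int_{\p\Sig}\Imag\langle y'+My,\bar y\rangle\,ds\le0$.
\end{lemma}

\begin{proof}
Fix a component $\gamma_\ell$, of length $L$, and drop the index $\ell$. Choose a unitary solution of $U'+MU=0$ with $U(s+L)=U(s)\diag(e^{2\pi i\theta_b})$. The matrix
\[
V(s)=U(s)\diag(e^{-2\pi i\theta_bs/L})
\]
is periodic and unitary. Since $(\det U)'=-\tr M\det U$, the winding number of $\det V$ is $c_\ell$. In terms of $x=V^{-1}y$,
\begin{equation}\label{eq:gauge}
\Imag\langle y'+My,\bar y\rangle=\sum_b\Bigl(\Imag(x_b'\bar x_b)-\frac{2\pi\theta_b}{L}|x_b|^2\Bigr).
\end{equation}
The boundary condition $\Imag x=0$ is totally real, with Maslov index $\mu+2\sum c_\ell$. We relax it, and require only that $\Imag x$ be constant on each $\gamma_\ell$. This enlarges the domain of the operator by $nk$ smooth sections, and so raises its index by $nk$. Let $\cS$ be the kernel, which consists of smooth sections by elliptic regularity. If $\Imag x_b$ is constant, then $\Imag(x_b'\bar x_b)$ is a derivative. Hence the integral of \eqref{eq:gauge} is nonpositive on $\cS$.
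\end{proof}

\section{The boundary terms}\label{sec:boundary}

\subsection{Harmonic fields}

The real part of a holomorphic section of $E$ is a bounded harmonic field. The next lemma extends the key identity of \cite{CMS} to fields that are not tangent to $\p\Sig$.

\begin{lemma}\label{lem:line}
If $\nabla_{\bar z}\xi=0$ on $\Sgb$, then
\begin{gather}
2\cQ(\Real\xi)=\int_{\p\Sig}\Imag\bigl((f'-iHf)\bar f\bigr)ds,\label{eq:line}\\
\cB\xi=-i(f'-iHf)e-iafN.\label{eq:lineB}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:structure}, $\langle\xi_z,\xi_{\bar z}\rangle=0=\langle\xi,\xi\rangle$. So the complex bilinear extension of $\cQ$ vanishes on $\xi$, and $2\cQ(\Real\xi)=\cQ(\xi)$. Also $|\xi_{\bar z}|=|N_z||\xi|$, so the interior integrand of $\cQ(\xi)$ is $2|\xi_z|^2-2|\xi_{\bar z}|^2$. By \eqref{eq:frenet}, $\xi'=(f'-i\kappa f)e-afN$, and \eqref{eq:line} follows from \eqref{eq:stokes}. For \eqref{eq:lineB}, use $\p_\nu\xi=2\xi_{\bar z}-i\xi'$ together with $\xi_{\bar z}=-iafN$.
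\end{proof}

\subsection{The key identity}

For a section $(\xi,w)$ of $E\oplus\C$ over $\Sgb$, put
\[
\psi=\nabla_z\xi+wN_z,\qquad y=\begin{pmatrix}\sqrt2f\\ w\end{pmatrix},\qquad
M=\begin{pmatrix}-i\kappa&\sqrt2\,\bar a\\-\sqrt2\,a&i(\kappa-H)\end{pmatrix}.
\]
The matrix $M$ is skew-Hermitian, and $\tr M=-iH$.

\begin{lemma}\label{lem:identity}
Every smooth pair $(\xi,w)$ satisfies
\begin{equation}\label{eq:identity}
\begin{aligned}
\cQ(w)={}&4\int_{\Sgb}\Bigl(|\nabla_{\bar z}\xi|^2+|w_{\bar z}-\langle\xi,N_{\bar z}\rangle|^2-|\psi|^2\Bigr)dA\\
&+\int_{\p\Sig}\Imag\langle y'+My,\bar y\rangle\,ds .
\end{aligned}
\end{equation}
If moreover
\begin{equation}\label{eq:CR}
\nabla_{\bar z}\xi=0,\qquad w_{\bar z}=\langle\xi,N_{\bar z}\rangle,
\end{equation}
and if $\psi=0$ and $\cB w=0$, then $y'+My=0$ along $\p\Sig$.
\end{lemma}

\begin{proof}
Let $Y=\xi+wN$. By \eqref{eq:structure} we have the orthogonal decompositions
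\[
Y_z=\psi+w_zN,\qquad Y_{\bar z}=\nabla_{\bar z}\xi+\bigl(w_{\bar z}-\langle\xi,N_{\bar z}\rangle\bigr)N+wN_{\bar z}.
\]
Applying \eqref{eq:stokes} to $w$, the interior part of $\cQ(w)$ becomes
\[
4\int_{\Sgb}\bigl(|w_z|^2-|N_z|^2|w|^2\bigr)dA-\int_{\p\Sig}\Imag(w'\bar w)\,ds .
\]
Applying \eqref{eq:stokes} to $Y$, we then obtain \eqref{eq:identity} with the boundary integrand
\begin{equation}\label{eq:bdry}
2\Imag\langle Y',\overline Y\rangle-\Imag(w'\bar w)+(\kappa-H)|w|^2 .
\end{equation}
By \eqref{eq:frenet}, $Y'=(f'-i\kappa f+\bar aw)e+(w'-af)N+aw\bar e$. Thus \eqref{eq:bdry} equals
\[
2\Imag(f'\bar f)+\Imag(w'\bar w)-2\kappa|f|^2+(\kappa-H)|w|^2+4\Imag(\bar aw\bar f),
\]
which is $\Imag\langle y'+My,\bar y\rangle$.

The first entry of $y'+My$ is $\sqrt2$ times the $e$-component of $Y'$. It vanishes when $\psi=\nabla_{\bar z}\xi=0$. By \eqref{eq:CR} and \eqref{eq:iaf}, $\p_\nu w=2iaf-iw'$. Hence the second entry, $w'-2af+i(\kappa-H)w$, equals $i\cB w$.
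\end{proof}

\section{Proof of the index estimates}\label{sec:proof}

Write $I=\Ind(\Sig)$. We shall use that a holomorphic section or function which vanishes along one component of $\p\Sig$ vanishes identically.

\subsection{Proof of Theorem~\ref{thm:general}(i)}

Apply Lemma~\ref{lem:count} to $E$, with the frame $e$ and the $1\times1$ matrix $-iH$. Here $c_\ell=\lfloor h_\ell/2\pi\rfloor$. By \eqref{eq:maslov} and \eqref{eq:line}, we obtain a space $\cS$ of holomorphic sections with
\[
\dim_\R\cS\ge2(g+k+m+\beta-1),\qquad \cQ(\Real\xi)\le0\ \text{ on }\cS .
\]
Let $\cS_0\subset\cS$ be the subspace on which the components of $\Real\xi$ are orthogonal to $W_-$. Its codimension is at most $3I$. It is at most $2I$ if $\Sig$ is totally geodesic, since $\Real\xi$ then lies in a fixed plane.

Let $\xi\in\cS_0$. By Lemma~\ref{lem:equality}, $\Real\cB\xi=0$, which by \eqref{eq:lineB} means
\[
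f'=iHf,\qquad \Imag(af)=0 .
\]
So $\xi$ is determined by the value of $f$ at any one boundary point. If $\xi\ne0$, then $f$ is a nonzero periodic solution on every $\gamma_\ell$, which forces $\varepsilon=1$. Therefore $\dim_\R\cS_0\le2\varepsilon$.

If $\Sig$ is not totally geodesic, its Gauss map is a nonconstant meromorphic function, so $a\neq0$ at some boundary point. There $f$ is confined to a real line, and $\dim_\R\cS_0\le\varepsilon$. Both estimates follow. \qed

\subsection{Proof of Theorem~\ref{thm:general}(ii)}

The system \eqref{eq:CR} is a Cauchy--Riemann equation on $E\oplus\C$. We apply Lemma~\ref{lem:count} with the coefficients $y$ and the matrix $M$ of Lemma~\ref{lem:identity}. The Maslov index is $2m-2\chi$, so we obtain a space $\cS$ of solutions with
\[
\dim_\R\cS\ge2m+2k+2\sum_\ell c_\ell,\qquad c_\ell=\frac{h_\ell}{2\pi}-\theta_{\ell,1}-\theta_{\ell,2}.
\]
By \eqref{eq:identity}, $\cQ(w)\le-4\int|\psi|^2dA$ on $\cS$. Let $\cS_0\subset\cS$ be the subspace on which $\Real w$ and $\Imag w$ are orthogonal to $W_-$. Then
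\begin{equation}\label{eq:rank2}
I\ \ge\ m+k+\sum_\ell c_\ell-\tfrac12\dim_\R\cS_0 .
\end{equation}
On $\cS_0$, Lemma~\ref{lem:equality} gives $\psi=0$ and $\cB w=0$. Hence $y'+My=0$, by Lemma~\ref{lem:identity}. If $y$ vanishes at one boundary point, it vanishes on the component through that point. Then $\xi=0$, so $w$ is holomorphic, and $w=0$ as well. Thus $\cS_0$ embeds in the fixed space of the monodromy of each $\gamma_\ell$.

Suppose that $\cS_0=0$. The integer $c_\ell$ is larger than $h_\ell/2\pi-2$, so $c_\ell\ge\lfloor h_\ell/2\pi\rfloor-1$. Then \eqref{eq:rank2} gives $I\ge m+\beta$.

Suppose that $\cS_0\neq0$. For each $\ell$, one of $\theta_{\ell,1},\theta_{\ell,2}$ is zero, so $c_\ell=\lfloor h_\ell/2\pi\rfloor$. Hence
\[
I\ge m+\beta+k-\tfrac12\dim_\R\cS_0,\qquad \dim_\R\cS_0\le4 .
\]
This gives $I\ge m+\beta-1$ in all cases, and $I\ge m+\beta$ unless $k=1$ and $\dim_\R\cS_0>2$. In that last case the monodromy is the identity, so $h_1\in2\pi\Z$. \qed

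\subsection{Proof of Theorem~\ref{thm:main}}

In case (a) we have $\beta\ge\varepsilon$, and \eqref{eq:main} follows from Theorem~\ref{thm:general}. In case (b) we have $\beta=0$ and $\varepsilon=1$. It only remains to observe, for totally geodesic surfaces, that $g+k+m-2\ge\frac13(2g+2k+2m-3)$, because $k\ge1$ and $m\ge2$. \qed

\section{Rational Gauss maps with large nullity}\label{sec:null}

\subsection{Regular matrices}

Given distinct $p_1,\dots,p_D\in\C$ and $\lambda_1,\dots,\lambda_D\in\C$, let $\A$ be the symmetric matrix with
\[
\A_{jj}=\lambda_j,\qquad \A_{jl}=(p_j-p_l)^{-2}\quad(j\ne l).
\]
We call $\A$ \emph{regular} if
\begin{enumerate}
\item[(R1)] for a basis $(x^b)$ of $\ker\A$, the entrywise products $x^bx^c$, $b\le c$, are linearly independent in $\C^D$;
\item[(R2)] $\ker\A$ contains a vector with no zero entry.
\end{enumerate}
Condition (R1) says that every symmetric bilinear form on $\ker\A$ is the restriction of a diagonal one.

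\begin{lemma}\label{lem:regular}
For each $n\ge1$ and all sufficiently large $D$ there is a regular matrix of size $D$ with $\dim\ker\A\ge n$. If $n=1$, every $D\ge1$ is allowed.
\end{lemma}

\begin{proof}
\textbf{Step 1: adding a point.} Let $\A$ be regular and let $x^0$ be as in (R2). Choose a new point $p$ such that $v=((p-p_j)^{-2})_j$ satisfies $v^Tx^0\ne0$. Give it the diagonal entry $1/\sigma$, and add a diagonal matrix $\Lambda$ to $\A$. The kernel of the enlarged matrix consists of the vectors $(x,-\sigma v^Tx)$ with
\[
(\A+\Lambda-\sigma vv^T)x=0 .
\]
The symmetric matrices of the same rank as $\A$ form a manifold. Its tangent space at $\A$ consists of the symmetric forms whose restriction to $\ker\A$ is zero, so by (R1) the diagonal matrices are transverse to it. For small $\sigma\neq0$ we can therefore choose $\Lambda=O(\sigma)$ so that the dimension of the kernel is unchanged. Conditions (R1) and (R2) then persist.

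The $1\times1$ zero matrix is regular, which settles the case $n=1$. It remains to find one regular matrix with a kernel of dimension $2C$, for any given $C$.

\smallskip
\textbf{Step 2: points on circles.} Let $L=5^{C+1}$ and $\omega=e^{2\pi i/L}$. Take the points $T^c\omega^l$, with $1\le c\le C$, $l\in\Z/L$ and $T$ large. We work with $\diag(p)\A\diag(p)$, which affects neither (R1) nor (R2). Its off-diagonal entries are $p\tilde p/(p-\tilde p)^2$, and we take its diagonal entries equal to a constant $t_c$ on the $c$-th circle.

This matrix preserves each \emph{sector} $j\in\Z/L$, that is, the space of vectors of the form $(x_c\omega^{jl})_{c,l}$. For $0\le j<L$ one has
\[
\sum_{l=1}^{L-1}\frac{\omega^{jl}\,\omega^l}{(1-\omega^l)^2}=-\sum_{l=1}^{L-1}\frac{\cos(2\pi jl/L)}{4\sin^2(\pi l/L)}=\frac{j(L-j)}2-\frac{L^2-1}{12}=:s_j .
\]
So the matrix acts on sector $j$ by $A_j=\diag(t_c+s_j)+O(1/T)$. By symmetry, $A_{-j}=A_j^T$. Note that $s_j=s_{j'}$ only if $j'=\pm j$ in $\Z/L$.

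Put $j_{\pm c}=\pm5^c$. At $1/T=0$, the equations $\det A_{j_c}=0$, $1\le c\le C$, have the nondegenerate solution $t_c=-s_{j_c}$. By the implicit function theorem they have a nearby nondegenerate solution for large $T$. The kernel then has a basis $x^{\pm1},\dots,x^{\pm C}$, where $x^{\pm c}$ lies in sector $\pm j_c$ and is close to a pure Fourier mode supported on the $c$-th circle.

\smallskip
\textbf{Step 3: one more circle.} Add the points $\rho\omega^l$, with diagonal entry $1/\sigma$. Eliminating the new variables changes each $A_j$ by $O(\sigma)$. So for small $\sigma\neq0$ we can readjust the $t_c$ and keep the conclusion of Step~2. The entry of $x^b$ at the point $\rho$ is
\[
-\sigma\sum_p\frac{\rho\,p\,x^b_p}{(\rho-p)^2}+O(\sigma^2),
\]
where the sum involves the points and vectors of Step~2. This sum is a nonzero rational function of $\rho$. For generic $\rho$ and small $\sigma$, therefore, no $x^b$ vanishes at any point of the new circle. No coordinate vanishes on the whole kernel, so (R2) holds.

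The product $x^bx^c$ lies in sector $j_b+j_c$. For $b\ne-c$ these products are nonzero. They lie in distinct nonzero sectors, by the uniqueness of base $5$ expansions with digits in $\{-2,\dots,2\}$. The products $x^cx^{-c}$ lie in sector $0$ and are close to the indicator functions of the first $C$ circles. This proves (R1).
\end{proof}

\subsection{The null functions}

Let $\A$ be regular, let $x^0$ be as in (R2), and put
\[
\phi=\sum_j\frac{x^0_j}{z-p_j}=\frac PR,\qquad R=\prod_j(z-p_j).
\]
The formula
\begin{equation}\label{eq:weier}
X=\Real\int_0^z\bigl(R^2-P^2,\ i(R^2+P^2),\ 2PR\bigr)dz
\end{equation}
defines a proper minimal immersion of $\C$ with Gauss map $\phi$. Its single end has multiplicity $2D+1$, so that $m=2D+2$ and $\deg E=2D$. On the sphere $\widehat\C$, its second variation is
\[
q(u)=\int\bigl(|\nabla u|^2-V|u|^2\bigr)dA,\qquad V=\frac{8|\phi_z|^2}{(1+|\phi|^2)^2}.
\]
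The identity \eqref{eq:identity} holds for $q$, with no boundary term. Let $\cN$ be the complex space of smooth functions $w$ on $\widehat\C$ for which some section $\xi$ satisfies \eqref{eq:CR} and $\psi=0$. Let $W$ be the real span of the eigenfunctions of $q$ with nonpositive eigenvalue, for the round metric.

\begin{lemma}\label{lem:null}
The space $\cN$ lies in the complexified kernel of $q$, and
\[
\dim W\le2D-1+\dim_\C\cN .
\]
Its elements are the functions
\begin{equation}\label{eq:w}
w=\alpha-\frac{2\bar\phi F}{1+|\phi|^2},\qquad dF=\alpha\,d\phi,\qquad \alpha=c+\sum_j\frac{x_j}{z-p_j},
\end{equation}
with $c\in\C$ and $x\in\ker\A$. The map $F\mapsto w$ is injective.
\end{lemma}

\begin{proof}
The first assertion follows by polarizing \eqref{eq:identity}. The operator $\xi\mapsto\nabla_z\xi\,dz$ is conjugate to a Cauchy--Riemann operator on $\overline E$, which has degree $-2D$. Its cokernel thus has dimension $2D-1$. So $\psi=0$ can be solved for $\xi$ whenever $w$ lies in a subspace of $W\otimes\C$ of codimension at most $2D-1$. For such $w$, \eqref{eq:identity} and $q(w)\le0$ force \eqref{eq:CR}, that is, $w\in\cN$.

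Regard $N$ as a function of the stereographic coordinate $\phi$. The field $N_\phi$ spans $E$ away from the $p_j$, and
\[
|N_\phi|^2=\frac{2}{(1+|\phi|^2)^2},\qquad\nabla_{\bar z}N_\phi=0,\qquad\nabla_zN_\phi=-\frac{2\bar\phi\phi_z}{1+|\phi|^2}N_\phi .
\]
So the holomorphic sections of $E$ are $\xi=-FN_\phi$, where $F$ is rational, with poles only at the $p_j$ and of order at most two. The equation $\psi=0$ gives the formula for $w$, with $\alpha=dF/d\phi$. Then
\[
w_{\bar z}=-\frac{2F\,\overline{\phi_z}}{(1+|\phi|^2)^{2}}=\langle\xi,N_{\bar z}\rangle ,
\]
which also proves injectivity. At $p_j$ the function $w$ is smooth, since $N_z\ne0$ there. Elsewhere it is smooth exactly when $\alpha$ is holomorphic. Thus $\alpha$ has the form in \eqref{eq:w} for some $x\in\C^D$, and the only constraint is that $\alpha\,d\phi$ have no residues. With $\zeta=z-p_j$,
\begin{equation}\label{eq:laurent}
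\alpha=\frac{x_j}\zeta+\mathrm{const}+\bigl(\lambda_jx_j-(\A x)_j\bigr)\zeta+O(\zeta^2).
\end{equation}
Using this also for $\phi$, we find $\Res_{p_j}\alpha\,d\phi=x^0_j(\A x)_j$.
\end{proof}

The choices $F=1,\phi,\phi^2$ span the subspace $\cN_0\subset\cN$ generated by the coordinates of $N$. The map $w\mapsto x$ identifies $\cN/\cN_0$ with $\ker\A/\C x^0$.

\subsection{Deforming the Gauss map}

For $\dot x\in\C^D$ and small real $t$, put $\dot\phi=\sum_j\dot x_j/(z-p_j)$ and $\phi_t=\phi+t\dot\phi$. Let $X_t$, $V_t$ and $q_t$ be the corresponding objects. The forms $q_t$ are bounded on $H^1(\widehat\C)$ and depend smoothly on $t$. Let $\dot q$ be their derivative at $t=0$.

\begin{lemma}\label{lem:variation}
For every complex symmetric bilinear form $B$ on $\cN/\cN_0$ there is $\dot x$ such that $\dot q(\Real w)=\Real B(w,w)$ for all $w\in\cN$.
\end{lemma}

\begin{proof}
Let $v=\Real w$ and $Z=\dot\phi/\phi_z$. The vector field $Z\p_z$ is meromorphic, with poles only at critical points of $\phi$. Differentiating $V_t$ gives $\dot V=2\Real(VZ)_z$. Since $4v_{z\bar z}=-Vv$,
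\[
\dot q(v)=2\Real\int VZ\,(v^2)_z\,dA=-8\Real\int Z\,(v_z^2)_{\bar z}\,dA .
\]
Near a critical point of $\phi$, in a local coordinate, \eqref{eq:w} gives $v_z=\frac12\alpha_z+O(|\phi_z|)$. Hence $Zv_z^2-\frac14\dot\phi\,\alpha_z^2/\phi_z$ is bounded there. Stokes' theorem and the residue theorem yield
\[
\dot q(v)=2\pi\Real\sum_{d\phi=0}\Res\frac{\dot\phi\,(d\alpha)^2}{d\phi}=-2\pi\Real\sum_j\Res_{p_j}\frac{\dot\phi\,(d\alpha)^2}{d\phi}.
\]
By \eqref{eq:laurent}, $\alpha_z^2/\phi_z=-(x_j^2/x_j^0)(\zeta^{-2}-\lambda_j)+O(\zeta)$. Expanding $\dot\phi$ by \eqref{eq:laurent} as well, we get
\[
\dot q(v)=-2\pi\Real\sum_j\frac{(\A\dot x)_j}{x^0_j}\,x_j^2 .
\]
By (R1), $B(x,\tilde x)=-2\pi\sum_j\mu_jx_j\tilde x_j$ on $\ker\A$ for some $\mu_j\in\C$. Since $B(x^0,\cdot)=0$, the vector $(\mu_jx_j^0)_j$ annihilates $\ker\A$. As $\A$ is symmetric, this vector equals $\A\dot x$ for some $\dot x$.
\end{proof}

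Given points $z_1,\dots,z_k\in\C$, let $Ju\in\C^{3k}$ be the list of the values of $u$ and of its two real partial derivatives at these points.

\begin{proposition}\label{prop:data}
Let $k\ge1$ and let $D$ be sufficiently large; if $k=1$, let $D\ge1$ be arbitrary. One can choose $\phi_t$ of degree $D$, distinct points $z_\ell$ and a real subspace $\cK\subset\ker q$ so that
\begin{enumerate}
\item[\rm(i)] $X^{-1}(X(z_\ell))=\{z_\ell\}$ for each $\ell$;
\item[\rm(ii)] $\dim W-\dim\cK\le2D+2-3k$;
\item[\rm(iii)] $\dot q$ is positive definite on $\cK\cap\ker J$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:regular} and~\ref{lem:null}, we can arrange that $\dim_\C\cN=n+3\ge3k$.

The points failing (i) form a meager set. Otherwise, by Baire's theorem, there is an isometry $\iota$ between two disjoint open subsets of $\C$, for the induced metric, with $X\circ\iota=X$. This metric is complete and analytic and $\C$ is simply connected, so $\iota$ extends to a global isometry \cite[Ch.~VI, \S6]{KN}, still with $X\circ\iota=X$. The group of all such isometries acts freely, and it is finite because $X$ is a proper immersion. But a finite group of isometries of a complete simply connected surface of nonpositive curvature has a fixed point, a contradiction.

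At a point where $\phi$ is finite and unramified, the $1$-jet of $w$ is an invertible linear function of the $2$-jet of $F$. A space of rational functions of dimension at least three surjects onto the $2$-jets at all but finitely many points, as one sees from the Wronskian. Applying this $k$ times, each time to the kernel of the previous evaluations, we find points satisfying (i) for which $J:\cN\to\C^{3k}$ is onto.

The map $J$ is injective and real on the real span of the coordinates of $N$. Extend this span to a real subspace $\cR_1\subset\cN$ that $J$ maps isomorphically onto $\R^{3k}$. Adding a real form of $\cN\cap\ker J$, we obtain a real form $\cR\supset\cR_1$ of $\cN$ on which $J$ is real. In Lemma~\ref{lem:variation}, take $B$ real and negative definite on $\cR/(\cR\cap\cN_0)$. Then $\dot q(\Real(iw))>0$ for $w\in\cR\setminus\cN_0$, while $\Real(iw)=0$ for $w\in\cR\cap\cN_0$. So $\Real(i\cR)$ has dimension $n$, the form $\dot q$ is positive definite on it, and $J$ vanishes on it. The space
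\[
\cK=\Real(\cR_1)\oplus\Real(i\cR)
\]
has dimension $3k+n$ and satisfies (iii). Lemma~\ref{lem:null} gives (ii).
\end{proof}

\section{Surfaces of least index}\label{sec:holes}

We now prove Theorem~\ref{thm:sharp}. Take the data of Proposition~\ref{prop:data}, with $m=2D+2$. For small $\delta>0$, let $\Delta_\ell=\{|z-z_\ell|<\delta\}$ and $t=\delta^3$, and let $\Sig$ be the restriction of $X_t$ to $\C\setminus\bigcup_\ell\Delta_\ell$.

\subsection{The domain}

As $t\to0$, the polynomial maps $X_t$ converge to $X$ and are uniformly proper. By Proposition~\ref{prop:data}(i), for small $\delta$ the boundary of $\Sig$ is embedded and is disjoint from the image of the interior. Let $\theta$ be the angle on $\p\Delta_\ell$. The conformal factor of \eqref{eq:weier} is $|P|^2+|R|^2$, so $-\kappa\,ds=(1+O(\delta))\,d\theta$. We may therefore fix a positive smooth function $H$ on $\p\Sig$ with
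\begin{equation}\label{eq:small}
(H-\kappa)\,ds\le\tfrac32\,d\theta .
\end{equation}

Use the coordinates $\gamma_\ell(s)+b_1\nu+b_2N$ near $\gamma_\ell$. In them, $\Sig$ satisfies $b_1\le0$ and $b_2=O(b_1^2)$. Let $\Gamma\subset\{b_1\ge0\}$ be a smooth compact convex planar set whose boundary contains a segment of the $b_2$-axis around the origin. For small $\eta>0$, the solid torus
\[
\bigl\{\bigl(b_1+\tfrac12(H-\kappa)b_2^2,\ b_2\bigr)\in\eta\Gamma\bigr\}
\]
meets $\Sig$ exactly along $\gamma_\ell$. Let $\Omega$ be the complement of these $k$ solid tori. Along $\p\Sig$, the outward normal of $\Omega$ is $\nu$, and the normal curvatures of $\p\Omega$ in the directions $\tau$ and $N$ are $\kappa$ and $H-\kappa$. So $\Sig$ is a free boundary minimal surface in $\Omega$, and $\p\Omega$ has mean curvature $H>0$ along $\p\Sig$.

By Theorem~\ref{thm:main}, it suffices to show that $\cQ\ge0$ on a subspace of $H^1(\Sgb)$ of codimension at most $2D+2$.

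\subsection{The upper bound}

Write $\|\cdot\|$ for the norm of $H^1(\widehat\C)$. The constants $c,C>0$ below do not depend on $\delta$. For $u\in H^1(\widehat\C)$, let $u_{\ell,n}$ be its Fourier coefficients on $\p\Delta_\ell$, and put
\[
\cP(u)=2\pi\sum_\ell\sum_{|n|\ge2}|n|\,|u_{\ell,n}|^2\ \le\ \sum_\ell\int_{\Delta_\ell}|\nabla u|^2dA .
\]
Let $W^\perp$ be the $L^2$-orthogonal complement of $W$ in $H^1(\widehat\C)$. On it, $q\ge c\|\cdot\|^2$.

\begin{lemma}\label{lem:coercive}
For small $\delta$, one has $q(u)-\frac{15}8\cP(u)\ge c\|u\|^2$ for all $u\in W^\perp$.
\end{lemma}

\begin{proof}
Fix a small radius $\delta_0$. On the annulus $\delta<|z-z_\ell|<\delta_0$, the $n$-th Fourier mode of $u$ has energy at least $2\pi|n||u_{\ell,n}|^2\tanh(|n|\log(\delta_0/\delta))$. Adding the energy in $\Delta_\ell$, we get
\[
\cP(u)\le\bigl(\tfrac12+o(1)\bigr)\int|\nabla u|^2dA\qquad(\delta\to0),
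\]
uniformly in $u$. Take any sequence $\delta\to0$ and $u_\delta\in W^\perp$ with $\|u_\delta\|=1$. Along a subsequence, $u_\delta=u+s_\delta$, where $u\in W^\perp$ and $s_\delta\to0$ weakly in $H^1$ and strongly in $L^2$. Then $\cP(u)\to0$, and
\[
q(u_\delta)-\tfrac{15}8\cP(u_\delta)\ge q(u)+\tfrac1{16}\|s_\delta\|^2+o(1).
\]
Since $\|u\|^2+\|s_\delta\|^2\to1$, the right-hand side is bounded below by a positive constant that does not depend on the sequence.
\end{proof}

Extend each real $u\in H^1(\Sgb)$ harmonically to the disks $\Delta_\ell$, and impose the conditions
\begin{equation}\label{eq:constraints}
u\in\cK\oplus W^\perp,\qquad u_{\ell,0}=u_{\ell,\pm1}=0\quad(1\le\ell\le k).
\end{equation}
By Proposition~\ref{prop:data}(ii), these are at most $2D+2$ real linear conditions. Under them, the energy of $u$ in the disks equals $\cP(u)$, and $\sum_\ell\int_{\p\Delta_\ell}u^2d\theta\le\frac12\cP(u)$. Since $V_t\ge0$, \eqref{eq:small} gives
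\[
\cQ(u)\ge q_t(u)-\tfrac74\cP(u).
\]

Write $u=v+u^\perp$, with $v\in\cK$ and $u^\perp\in W^\perp$. The space $\cK$ is finite-dimensional and consists of smooth functions, and $\cP$ ignores affine functions. Hence $\cP(v)\le C\delta^4\|v\|^2$, and
\[
\tfrac74\cP(u)\le\tfrac{15}8\cP(u^\perp)+C\delta^4\|v\|^2 .
\]
Since $v\in\ker q$, we also have
\[
q_t(u)\ge q(u^\perp)+t\dot q(v)-Ct\|u^\perp\|\bigl(\|u^\perp\|+\|v\|\bigr)-Ct^2\|v\|^2 .
\]
With $t=\delta^3$, Lemma~\ref{lem:coercive} yields
\begin{equation}\label{eq:almost}
\cQ(u)\ge c\|u^\perp\|^2+\delta^3\dot q(v)-C\delta^4\|v\|^2 .
\end{equation}

It remains to use the second part of \eqref{eq:constraints}. By Taylor's formula,
\[
v_{\ell,0}=v(z_\ell)+O(\delta^2\|v\|),\qquad v_{\ell,1}=\delta\,v_z(z_\ell)+O(\delta^2\|v\|).
\]
On the other hand, $|u^\perp_{\ell,0}|\le C|\log\delta|^{1/2}\|u^\perp\|$ and $|u^\perp_{\ell,1}|\le C\|u^\perp\|$. As these coefficients cancel those of $v$, we obtain
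\[
\delta\,|Jv|\le C\|u^\perp\|+C\delta^2\|v\| .
\]
Substituting in \eqref{eq:almost},
\[
\cQ(u)\ \ge\ \delta^3\Bigl(c\,\delta^{-1}|Jv|^2+\dot q(v)-C\delta\|v\|^2\Bigr).
\]
By Proposition~\ref{prop:data}(iii), the quadratic form in parentheses is positive definite on $\cK$ once $\delta$ is small. Thus $\cQ\ge0$ on the subspace \eqref{eq:constraints}, and $\Ind(\Sig)\le2D+2=m$. This proves Theorem~\ref{thm:sharp}. \qed

\end{document}
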